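\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Deformation of semiregular maps and line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nishinou's theorem that a semiregular immersion of codimension one into a compact K\"ahler manifold deforms with the manifold as long as its cycle class stays of type $(1,1)$. Multiplying the equations of the local branches turns the obstruction to deforming the map into the obstruction to deforming a line bundle, and the latter vanishes by the exponential sequence. The argument is the same in every dimension, and the source may be singular or non-reduced.
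\end{abstract}
\maketitle

\section{Introduction}

Let $\pi\colon\mathfrak X\to D$ be a proper holomorphic submersion onto a disk with coordinate $t$, whose central fiber $X_0$ is a K\"ahler manifold of dimension $n\geq 2$. Let $C_0$ be a compact complex space and $\varphi_0\colon C_0\to X_0$ an \emph{immersion of codimension one}. By this we mean that $\varphi_0$ identifies a neighborhood of each point of $C_0$ with an effective Cartier divisor in an open subset of $X_0$. Immersions of reduced curves into surfaces, and of $(n-1)$-dimensional manifolds into $X_0$, are examples.

Write $[\varphi_0(C_0)]\in H^2(X_0,\mathbb Z)=H^2(\mathfrak X,\mathbb Z)$ for the class of the image cycle, counted with multiplicities (see Remark \ref{rem:mult}). We say that it \emph{remains Hodge} if it has type $(1,1)$ on $X_t=\pi^{-1}(t)$ for all small $t$. Under this assumption, Bloch \cite{B} showed, for projective families, that a semiregular local complete intersection extends to the nearby fibers. Nishinou studied semiregularity for immersions (Definition \ref{def:sr}), first with a fixed target \cite{N1} and then in families \cite{N2}. The following is \cite[Theorem 1]{N2}, where $C_0$ is assumed to be reduced if $n=2$ and smooth if $n>2$.

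\begin{thm}\label{thm:main}
Suppose that $\varphi_0$ is semiregular and that $[\varphi_0(C_0)]$ remains Hodge. Then, after shrinking $D$, there are a proper flat family $\mathcal C\to D$ with central fiber $C_0$ and a holomorphic map $\varphi\colon\mathcal C\to\mathfrak X$ over $D$ which extends $\varphi_0$.
\end{thm}

The proof in \cite{N2} differentiates the obstruction cocycle in $t$ to compare it with the Kodaira--Spencer class. That class is controlled by Bloch's infinitesimal criterion for Hodge classes and by duality on thickenings of $C_0$. The remaining terms are integrated over circle bundles around the image, with a separate analysis, taken from \cite{N1}, at the singular points of $C_0$.

Our purpose is to replace these steps by one identity. Multiply the equations $f_p$ of the branches through a point of $X_0$. Modulo $t^{m+2}$ we have
\begin{equation}\label{eq:prod}
\prod_p f_p\,(1+t^{m+1}h_p)=\Bigl(\prod_p f_p\Bigr)\Bigl(1+t^{m+1}\sum_p h_p\Bigr).
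\end{equation}
Thus the obstruction of the image divisor is the sum, over the branches, of the obstruction of the map. This sum dies in $H^2(X_0,\cO_{X_0})$ because the line bundle of the divisor extends. By Serre duality, semiregularity says precisely that no nonzero class can die in this way.

For an embedded divisor, the passage to its line bundle is classical, see \cite{KS1}, \cite[Lecture 23]{M} and the introduction of \cite{KT}. The product of the branch equations is an elementary case of the construction $\operatorname{Div}$ of \cite{KM}. Sch\"urg, To\"en and Vezzosi \cite{STV} use the associated determinant line bundle, within derived geometry, to reduce the obstruction space of stable maps to a K3 surface. For curves on a fixed surface, the obstructions of a map and of its image are compared in \cite{N3}. What we add is that these ideas, in the form \eqref{eq:prod}, suffice for the whole of Theorem \ref{thm:main}.

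We use no result of \cite{B,N1,N2}, and none of the general semiregularity theorems such as \cite{BF,I,Pr,R}. Besides basic sheaf theory and Hodge theory, the vanishing of the obstructions needs only Serre duality, Grauert's theorems on direct images, and the stability of the K\"ahler condition. The proof in \cite{N2} ends with this vanishing. We also carry out the passage to a convergent family, for which we quote the existence of the usual analytic parameter spaces.

\section{Semiregularity for immersed divisors}\label{sec:sr}

\begin{defn}[\cite{N1,N2}]\label{def:sr}
The map $\varphi_0$ is \emph{semiregular} if the pull back
\[
H^{n-2}(X_0,\cK_{X_0})\to H^{n-2}(C_0,\varphi_0^*\cK_{X_0})
\]
is onto, where $\cK_{X_0}$ denotes the canonical sheaf.
\end{defn}

We first put this condition in dual form. Write $\cO=\cO_{X_0}$. Since $\varphi_0$ is proper with finite fibers, every $x\in X_0$ has arbitrarily small neighborhoods $U$ such that
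\begin{equation}\label{eq:branches}
\varphi_0^{-1}(U)=\bigsqcup_{p\in\varphi_0^{-1}(x)}V_p,
\qquad
\varphi_0\colon V_p\xrightarrow{\ \sim\ }\{f_{p,0}=0\}\subset U,
\end{equation}
with $f_{p,0}\in\cO(U)$. The function $f_{p,0}$ is a unit away from $\varphi_0(V_p)$. Hence the products $\prod_p f_{p,0}$ agree up to units on overlaps, an empty product being $1$. They define an effective divisor $Z_0$ on $X_0$. This is the image cycle, so $[\varphi_0(C_0)]=c_1(\cO(Z_0))$.

We regard sections of the normal sheaf $\cN$ of $\varphi_0$ as polar parts: on $V_p$ it is $f_{p,0}^{-1}\cO/\cO$. Adding the polar parts along the branches gives a map
\[
\tau\colon\varphi_{0*}\cN\to\cO(Z_0)/\cO,\qquad (h_p)_p\mapsto\sum_p h_p .
\]
Let $\delta$ be the connecting map of $0\to\cO\to\cO(Z_0)\to\cO(Z_0)/\cO\to0$.

\begin{lem}\label{lem:dual}
The map $\varphi_0$ is semiregular if and only if the composite
\begin{equation}\label{eq:sr}
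H^1(X_0,\varphi_{0*}\cN)\xrightarrow{\ \tau\ }H^1(X_0,\cO(Z_0)/\cO)\xrightarrow{\ \delta\ }H^2(X_0,\cO)
\end{equation}
is injective.
\end{lem}

\begin{proof}
We show that \eqref{eq:sr} is obtained, up to sign, by applying $\Ext^2(-,\cO)$ to
\[
\cO\to\cO_{Z_0}\to\varphi_{0*}\cO_{C_0}.
\]
For a local equation $f$ of a divisor, the resolution $f\cO\to\cO$ shows that $\mathcal Ext^q(\cO/f\cO,\cO)$ is $f^{-1}\cO/\cO$ for $q=1$ and zero otherwise. If $f$ divides $F$, the projection $\cO/F\cO\to\cO/f\cO$ induces the inclusion $f^{-1}\cO/\cO\subset F^{-1}\cO/\cO$. By \eqref{eq:branches}, the functor $\mathcal Ext^1(-,\cO)$ therefore takes $\cO_{Z_0}\to\varphi_{0*}\cO_{C_0}$ to $\tau$. Both sheaves $\cF$ here have no other $\mathcal Ext$, so $\Ext^2(\cF,\cO)=H^1(X_0,\mathcal Ext^1(\cF,\cO))$, and we get the first arrow of \eqref{eq:sr}. Next, $R\mathcal Hom(-,\cO)$ takes $\cO\to\cO_{Z_0}$ to the projection of the complex $[\cO\to\cO(Z_0)]$ onto its first term. This projection induces $\pm\delta$.

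Serre duality on a compact complex manifold \cite{RR} gives an isomorphism
\[
\Ext^2(\cF,\cO)\cong H^{n-2}(X_0,\cF\otimes\cK_{X_0})^\vee,
\]
natural in the coherent sheaf $\cF$. So $\pm\delta\tau$ is the transpose of
\[
H^{n-2}(X_0,\cK_{X_0})\to H^{n-2}(X_0,\varphi_{0*}\cO_{C_0}\otimes\cK_{X_0}).
\]
As $\varphi_0$ is finite, this is the map in Definition \ref{def:sr}.
\end{proof}

\section{Local calculation of lifts}\label{sec:local}

For $m\geq0$ put $D_m=\Spec\mathbb C[t]/t^{m+1}$ and $X_m=\mathfrak X\times_D D_m$. The structure sheaf $\cO_m$ of $X_m$ is locally $\cO[t]/t^{m+1}$. A bar denotes reduction modulo $t$. An \emph{$m$-th order deformation} of $\varphi_0$ is a flat deformation $C_m$ of $C_0$ over $D_m$, together with a map $C_m\to X_m$ over $D_m$ extending $\varphi_0$.

Up to isomorphism, such a deformation is the same as an ideal sheaf $\cI\subset\varphi_0^{-1}\cO_m$ on $C_0$ which is generated, near each point $p$, by one function $f_p$ with $\bar f_p=f_{p,0}$. Indeed, given $C_m\to X_m$, the map $\varphi_0^{-1}\cO_m\to\cO_{C_m}$ is onto by Nakayama's lemma. By flatness its kernel $\cI$ satisfies $\cI/t\cI=(f_{p,0})$ near $p$, so it has such a generator. Conversely, $\varphi_0^{-1}\cO_m/\cI$ defines a complex space which is locally $\{f_p=0\}$, and it is flat over $D_m$ because $f_{p,0}$ is not a zero divisor.

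Fix such an $\cI$. A \emph{lift} of $\cI$ over an open subset of $C_0$ is an $(m+1)$-th order deformation of that subset, viewed as an ideal, which reduces to $\cI$. Lifts exist locally, since we may lift a generator.

\begin{lem}\label{lem:torsor}
The lifts of $\cI$ form a torsor under $\cN$. The action $\cI'\mapsto\cI'+h$ of a polar part $h$ is given on generators by
\[
f\mapsto f+t^{m+1}h\bar f .
\]
\end{lem}

\begin{proof}
The rule is compatible with multiplying $f$ by a unit. Since units lift, two lifts of $\cI$ have local generators which agree modulo $t^{m+1}$, say $f$ and $f+t^{m+1}a$ with $a\in\cO$. They differ by $h=a/\bar f$. They generate the same ideal exactly when $f+t^{m+1}a=uf$ for a unit $u$. As $f$ is not a zero divisor in $\cO_m$, such a $u$ has the form $1+t^{m+1}b$. So the ideals are equal exactly when $a=b\bar f$ for some $b\in\cO$, that is, when $h$ is holomorphic.
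\end{proof}

As in Section \ref{sec:sr}, the products $\prod_p f_p$ define a Cartier divisor $Z(\cI)$ on $X_m$. It is an $m$-th order deformation of the inclusion $Z_0\to X_0$. Lemma \ref{lem:torsor} applies to this inclusion too, with normal sheaf $\cO(Z_0)/\cO$. If $U\subset X_0$ is open, a lift $\cI'$ of $\cI$ over $\varphi_0^{-1}(U)$ gives in the same way a lift $Z(\cI')$ of $Z(\cI)$ over $U$. The identity \eqref{eq:prod} now reads
\begin{equation}\label{eq:equiv}
Z(\cI'+h)=Z(\cI')+\tau(h),\qquad h\in\Gamma(U,\varphi_{0*}\cN).
\end{equation}

\section{Extension of line bundles}\label{sec:line}

Small deformations of a compact K\"ahler manifold are K\"ahler \cite[Theorem 15]{KS2}, so we shrink $D$ and assume that every fiber is. The next lemma is standard. It is the only place where Hodge theory enters.

\begin{lem}\label{lem:line}
Let $L$ be a line bundle on $X_m$. If the class $c=c_1(L|_{X_0})$ has type $(1,1)$ on every fiber, then $L$ extends to $\mathfrak X$.
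\end{lem}

\begin{proof}
The numbers $h^{p,q}(X_t)$ with $p+q=2$ are upper semicontinuous and have constant sum, so they are constant. By Grauert's coherence and base change theorems \cite[Chapter I, Section 8]{BHPV}, the constancy of $h^{0,2}$ implies that $R^2\pi_*\cO_{\mathfrak X}$ is a vector bundle with fibers $H^2(X_t,\cO_{X_t})$. Since $D$ is Stein, $H^2(\mathfrak X,\cO_{\mathfrak X})$ is the space of sections of this bundle. We draw two consequences.

First, the image of $c$ in $H^2(\mathfrak X,\cO_{\mathfrak X})$ is zero, because its value at $t$ is the $(0,2)$-part of $c$ on $X_t$. By the exponential sequence, $c=c_1(M)$ for a line bundle $M$ on $\mathfrak X$. Second, multiplication by $t^{m+1}$ is injective on $H^2(\mathfrak X,\cO_{\mathfrak X})$, so $H^1(\mathfrak X,\cO_{\mathfrak X})\to H^1(X_m,\cO_m)$ is onto.

Now $L\otimes M^{-1}|_{X_m}$ has zero Chern class. By the exponential sequence of $X_m$, it is $\exp(\alpha)$ for some $\alpha\in H^1(X_m,\cO_m)$. Lift $\alpha$ to $\tilde\alpha\in H^1(\mathfrak X,\cO_{\mathfrak X})$. Then $M\otimes\exp(\tilde\alpha)$ extends $L$.
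\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We assume the hypotheses of Theorem \ref{thm:main}, with $D$ so small that $[\varphi_0(C_0)]$ has type $(1,1)$ on every fiber.

\subsection{Vanishing of the obstruction}

\begin{prop}\label{prop:lift}
For each $m\geq0$, every $m$-th order deformation $\cI$ of $\varphi_0$ extends to order $m+1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:line}, the line bundle $\cO_m(Z(\cI))$ extends to a line bundle $L'$ on $X_{m+1}$. Let $s$ be the canonical section of $\cO_m(Z(\cI))$.

By \eqref{eq:branches}, we can cover $X_0$ by open sets $U_i$ such that $\cI$ has a lift $\cI_i$ over $\varphi_0^{-1}(U_i)$. By Lemma \ref{lem:torsor},
\[
\cI_j=\cI_i+\nu_{ij}
\]
for a \v Cech cocycle $\nu=\{\nu_{ij}\}$ with values in $\varphi_{0*}\cN$. In a local trivialization of $L'$, an equation of $Z(\cI_i)$ reduces modulo $t^{m+1}$ to a unit times $s$, and units lift. So, taking the $U_i$ small, we may assume that $Z(\cI_i)$ is the zero divisor of a section $s_i\in\Gamma(U_i,L')$ lifting $s$.

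The differences $s_j-s_i$ lie in $t^{m+1}L'\cong\cO(Z_0)$. Thus
\[
s_j=s_i+t^{m+1}h_{ij}\bar s,
\]
where the meromorphic functions $h_{ij}$ form a cocycle with values in $\cO(Z_0)$. This equation says that $Z(\cI_j)$ differs from $Z(\cI_i)$ by the polar part of $h_{ij}$. By \eqref{eq:equiv}, that polar part is $\tau(\nu_{ij})$. Hence $\tau[\nu]$ comes from $H^1(X_0,\cO(Z_0))$, and so $\delta\tau[\nu]=0$.

Lemma \ref{lem:dual} gives $[\nu]=0$. Write $\nu_{ij}=b_j-b_i$ with $b_i\in\Gamma(U_i,\varphi_{0*}\cN)$. The lifts $\cI_i-b_i$ agree on overlaps and define a lift of $\cI$ over $C_0$.
\end{proof}

\subsection{Convergence}

What remains is a general argument, in which neither semiregularity nor the Hodge condition plays a further role. We quote two existence theorems.

\begin{enumerate}
\item[(a)] The compact complex space $C_0$ has a versal deformation $\mathcal Y\to(S,0)$, proper and flat over $S$ \cite{D2,G}. In particular, suppose that a deformation of $C_0$ over $D_{m+1}$ is identified over $D_m$ with the pull back of $\mathcal Y$ by a map $D_m\to(S,0)$. Then the map and the identification extend to $D_{m+1}$.
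\item[(b)] For proper maps $Y\to B$ and $W\to B$ of complex spaces, the first of them flat, the functor $T\mapsto\Hom_T(Y\times_BT,W\times_BT)$ is represented by a complex space over $B$. It is the open subspace of graphs in the relative Douady space of $Y\times_BW$ \cite{D1,Po}.
\end{enumerate}

Apply (b) to $\mathcal Y\times D$ and $S\times\mathfrak X$ over $B=S\times D$. Let $H$ be the germ of the resulting space at the point $\varphi_0$. A section of $H\to D$ over $D_m$ gives an $m$-th order deformation of $\varphi_0$. By Proposition \ref{prop:lift} and (a), every such section extends to $D_{m+1}$. It suffices to find a holomorphic section near $0\in D$, since pulling back the universal map along it gives $\varphi\colon\mathcal C\to\mathfrak X$.

Embed $H$ in $(D\times\mathbb C^r,0)$ over $D$, where $r$ is the embedding dimension of the fiber of $H$ over $0$. By this choice of $r$, every function $G(t,z)$ in the ideal of $H$ satisfies $\partial_zG(0,0)=0$. We claim that $z=0$ is a section over $D_m$ for all $m$. This is clear for $m=0$. If it holds for $m$, this section extends to $D_{m+1}$ as $z=t^{m+1}v$ for some $v\in\mathbb C^r$. Then, for every $G$,
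\[
G(t,0)\equiv G(t,t^{m+1}v)\equiv0\pmod{t^{m+2}},
\]
which is the claim for $m+1$. Each holomorphic function $G(t,0)$ therefore vanishes identically, and $z=0$ is the required section. Theorem \ref{thm:main} is proved.\qed

\begin{rem}\label{rem:mult}
If $C_0$ is reduced and $\varphi_0$ is generically injective, then $Z_0$ is the reduced image. For smooth $C_0$, Theorem \ref{thm:main} holds with the class of the reduced image even without generic injectivity. To see this, give the connected components of $C_0$ positive integer weights $w$ such that the products $\prod_pf_{p,0}^{w(p)}$ define a multiple of the reduced image, and use these weighted products throughout. Lemma \ref{lem:dual} is unchanged, and $\tau(h)$ becomes $\tau(wh)$ in \eqref{eq:equiv}. Since $w$ is an automorphism of $\cN$, the proof goes through.

For singular curves the multiplicities cannot be dropped. Take a K3 surface containing smooth rational curves $R_1,R_2$ which meet transversally at two points. A chain of three rational curves can be immersed with its components mapping isomorphically to $R_1,R_2,R_1$. This map is semiregular, as the chain is connected and $\cK_{X_0}$ is trivial. By the local Torelli theorem there is a family in which $[R_1+R_2]$ remains Hodge but $[2R_1+R_2]$ does not, and the map cannot deform in that family.
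\end{rem}

\end{document}
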